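# Ballistic one-channel S-S-S device at arbitrary charging energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a superconducting grain joined to superconducting leads by nearly ballistic one-channel contacts, without assuming that the charging energy $E_C$ is small compared with the gap $\Delta$. The quasiparticle continuum is kept in full, and correlation inequalities compare the system with free-fermion problems. For two ballistic point contacts, the Josephson energy at phase difference $\pi$ lies between $0.24\Delta$ and $0.59\Delta$ for every $E_C/\Delta$. The supercurrent and the gate-controlled two-level system therefore survive arbitrarily strong charging. For one point contact with reflection probability $r\to0$, the amplitude of the Coulomb oscillations never exceeds $0.408\sqrt{rE_C\Delta}$, and for $E_C\gg\Delta$ it is at least $0.258\sqrt{rE_C\Delta}$. For contacts longer than the coherence length we obtain the level splitting, the current and the noise in closed form at all $E_C$.

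## I. Introduction.

The Coulomb blockade of a grain disappears when one of its contacts becomes ballistic. For normal metals this was worked out by Matveev [1] and, for two contacts, by Furusaki and Matveev [2].

Ivanov and Feigel'man [3] considered a superconducting grain between superconducting leads, with nearly ballistic one-channel point contacts. They showed that near the phase difference $\alpha=\pi$ this S-S-S device is a two-level system with a gate-controlled splitting, and they computed its current and noise. They also located a crossover from diabatic to adiabatic phase slips at $r\sim(E_C/\Delta)^{1/2}$. Averin [4] found the crossover function for a single contact. The suppression of the oscillations has since been observed [5], and the theory has been extended to resonant junctions [6]. All these treatments of superconducting contacts require $E_C\ll\Delta$, so that only the Andreev levels are dynamical.

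Much less is known at larger $E_C$. Lutchyn, Flensberg and Glazman [7] bosonized the contact between a superconducting grain and a *normal* lead. Replacing the pairing term by a quadratic one, they estimated the oscillation amplitude as $\sim\sqrt{rE_C\Delta}$ for $E_C\gg\Delta$. Lee and Lee [8] treated a normal dot between spinless topological superconductors with a large gap. We know of no corresponding results for the device of Ref. [3].

Here we remove the restriction $E_C\ll\Delta$, working to lowest order in the backscattering. For point contacts we obtain explicit bounds valid at every $E_C/\Delta$ and use them to derive the two-level Hamiltonian. For long contacts we also compute its parameters. The inequalities we use are exact on any finite lattice, and the continuum limit is taken by standard bosonization.

Section II introduces the model and the inequalities. Section III treats a single point contact, and Sec. IV the double-junction system. Long contacts are solved in Sec. V. Section VI gives the current and its fluctuations, and Sec. VII contains our conclusions.

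## II. Model of a contact and its comparison with free fermions.

We set $\hbar=v_F=1$. A contact is a spin-degenerate channel with a constriction at $x=0$. The pair potential equals $\Delta$ for $|x|>L$ and vanishes for $|x|<L$. The point contact of Refs. [3,4] has $L=0$.

The charging energy is $\frac12E_C(n-N)^2$, where $2en$ is the charge of the grain, $N=CV_g/2e$, and $E_C=(2e)^2/C$. Here $C$ is the geometric capacitance; the capacitance of the contact itself is generated by the model. We assume that there are no unpaired quasiparticles, and until Sec. VI the temperature is zero.

We bosonize as in Refs. [1,7]. Let $\Theta$ be the pair-phase field and $\Phi$ the spin field, and let $Q/\pi$ be the number of electrons that have passed $x=0$. Then $n=Q/2\pi$, the pairing energy is proportional to $-\cos\Theta\cos\Phi$, and the backscattering term is

$$H_B=-\frac{2\sqrt r}{\pi}\,[\cos Q]\,[\cos\Phi(0)].\tag{1}$$

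Square brackets denote operators normalized by $\langle[e^{iaX}](\tau)[e^{-iaX}](0)\rangle\to|\tau|^{-a^2}$ as $\tau\to0$, for $X=Q,\Phi$. The phase of the reflection amplitude is absorbed in $N$. A shift of $Q$ removes $N$ from the charging energy and leaves it only in $H_B$.

At $r=0$ the Euclidean action, in terms of $\varphi_\pm=\Theta\pm\Phi$, is

$$S=\sum_\pm\int d\tau\,dx\left[\frac{(\nabla\varphi_\pm)^2}{8\pi}-z(x)\cos\varphi_\pm\right]+\int d\tau\,\frac{\dot\chi^2}{2E_C}.\tag{2}$$

Both fields vanish far from the contact, and both jump by $\chi(\tau)$ at $x=0$. For given $\chi$, each describes a free Dirac fermion whose mass is the local pair potential, with $z\ge0$ the corresponding bare coupling [9]. Thus (2) contains the Andreev levels and the whole continuum.

The operator $e^{iQ}$ inserts a $2\pi$ step in $\chi$ that costs no charging energy. It replaces $\dot\chi$ by $\dot\chi-2\pi\varrho(\tau)$ in the last term of (2), where $\varrho$ is a short pulse of unit area.

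We shall need one Gaussian formula. Let $X$ have the propagator $\pi/Y(\omega)$, with $Y\simeq|\omega|$ at large frequency. Then $\langle X(\tau)X(0)\rangle\to-\ln\kappa\tau$ as $\tau\to0$, and

$$\langle[e^{iaX}]\rangle=\kappa^{a^2/2},\qquad \kappa=e^\gamma\omega_0\exp\left\{-\int_0^\infty d\omega\left(\frac1{Y}-\frac1{\omega+\omega_0}\right)\right\}.\tag{3}$$

Here $\gamma$ is Euler's constant and $\omega_0>0$ is arbitrary. For $Q$ in the normal state, $Y=|\omega|+E_C/4\pi$, so $\kappa=e^\gamma E_C/4\pi$.

**Inequalities.** Put (2) on a finite lattice and treat the fields on the two sides of $x=0$ as independent variables. The matching conditions become linear constraints, and the weight has the form

$$\exp\Big(-S_0(\varphi)+\sum_iz_i\cos\varphi_i\Big),\qquad z_i\ge0,$$

with $S_0$ a positive quadratic form. Let $f,g,h$ be real linear functions of $\varphi$. We say that the system is *stiffened* if some $z_i$ is increased, or if $\lambda h^2$ with $\lambda>0$ is added to $S_0$. The limit $\lambda\to\infty$ imposes the constraint $h=0$. Then:

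- (a) Stiffening increases $\langle\cos g\rangle$ and decreases $\langle e^f\rangle$.
- (b) $\langle e^f\cos g\rangle\le\langle e^f\rangle\langle\cos g\rangle$.
- (c) $\langle\cos g\rangle\ge\exp(-\langle g^2\rangle/2)$.

Statements (a) and (b) are Fröhlich–Park inequalities [10], proved by Ginibre's method [11]. The argument for (c) parallels one given for lattice Gaussians in Ref. [12]. We recall the proofs.

Take two copies of the system, $\varphi=u+v$ and $\varphi'=u-v$. Their joint weight is

$$\exp\Big(-2S_0(u)-2S_0(v)+2\sum_iz_i\cos u_i\cos v_i\Big).$$

Expanding in the $z_i$ turns this into a sum $\sum_nW_n(u)W_n(v)$ with real even functions $W_n$. The two-copy average $B(A,A')$ of a product $A(u)A'(v)$ is therefore a positive semidefinite form.

For $X=\cos g$, $\cosh f$ and $h^2$, the difference $X(\varphi)-X(\varphi')$ equals, respectively,

$$-2\sin g(u)\sin g(v),\qquad 2\sinh f(u)\sinh f(v),\qquad 4h(u)h(v).$$

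A covariance is half the two-copy average of a product of two such differences. Hence cosines are positively correlated with each other and negatively correlated with $\cosh f$ and $h^2$, while $\cosh f$ and $h^2$ are positively correlated. The weight is even, so $e^f$ may be replaced by $\cosh f$. This proves (b), and differentiation with respect to $z_i$ or $\lambda$ proves (a).

For $A=\cos2g$ we have $B(A,1)=\langle\cos g\rangle^2$ and $B(A,A)=\langle\cos2g\rangle$. The Schwarz inequality gives $\langle\cos2g\rangle\ge\langle\cos g\rangle^4$. Iterating, $\langle\cos g\rangle\ge\langle\cos2^{-m}g\rangle^{4^m}$, and $m\to\infty$ gives (c).

**A half-line with a free end.** Our softest comparison system is one field $\varphi$ on $x>0$, with mass $\Delta$ and no condition at $x=0$. It is a Dirac fermion with one-particle Hamiltonian $-i\sigma_z\partial_x+\Delta\sigma_y$ and boundary condition $\psi_R(0)=\psi_L^\dagger(0)$ [13]. We need two of its properties.

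The first is the response to a term $-p\varphi(0)$ in the Hamiltonian. Since $\varphi(0)/2\pi$ is the fermion number, this term is a chemical potential $\mu=2\pi p$. Let $k=\mu/\Delta$ with $0\le k<1$. At imaginary frequency $\omega>0$ put

$$\omega-i\mu=\Delta\sinh\theta,\qquad \theta=\theta'+i\theta'',\qquad a=e^{-\theta},\qquad q=\Delta\cosh\theta .$$

The solutions for $\psi$ are $(1,a)e^{-qx}$ and $(-a,1)e^{qx}$, and those for $\psi^\dagger$ have $a\to a^*$, $q\to q^*$. The boundary condition reflects the growing solution into the decaying one with amplitude

$$A=\frac{a+a^*}{1-|a|^2}=\frac{\cos\theta''}{\sinh\theta'}.$$

The reflected part of the Green function has the trace $-i(\Delta A/q)e^{-2qx}$ at coincident points. The bulk part carries no charge for $k<1$. Integrating over $x$ and over both signs of $\omega$,

$$\langle\varphi(0)\rangle=\Delta\int_0^\infty d\omega\,A\,{\rm Im}\,q^{-2}=2k\int_0^1\frac{ds}{\sqrt{1-s^2}}\,\frac{s^2\sqrt{1-k^2s^2}}{1-k^2s^4}.$$

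Here $s=1/\cosh\theta'$, and we used $\omega\,d\omega=|q|^2\tanh\theta'\,d\theta'$ and $|q|^2=\Delta^2(s^{-2}-k^2s^2)$.

The full integrand differs from $k/\sqrt{(1-s^2)(1-k^2s^2)}$ by the derivative of $\arctan\big[ks\sqrt{(1-s^2)/(1-k^2s^2)}\big]$, which vanishes at both ends. Therefore

$$\langle\varphi(0)\rangle=k\,{\bf K}(k),\tag{4}$$

where ${\bf K}$ is the complete elliptic integral of modulus $k$.

The second property is the correlator $G(\tau)=\langle\varphi(0,\tau)\varphi(0,0)\rangle$ at $\mu=0$. Set $\Delta=1$ for the moment. The fermion splits into two Majorana fields with $\psi_R=\pm\psi_L$ at the end. Their boundary propagators are proportional to $(\sqrt{\omega^2+1}\pm1)/\omega$, or, for $\tau>0$, to $c(\tau)+\pi$ and $c(\tau)$, where

$$c(\tau)=\int_1^\infty dE\,\frac{\sqrt{E^2-1}}{E}\,e^{-E\tau}=K_1(\tau)-\int_\tau^\infty K_0(t)\,dt .$$

The boundary current $\propto\dot\varphi(0)$ is the product of the two Majorana fields. Fixing the coefficient by the massless limit $G\simeq-4\ln\tau$, we get $G''=4c(c+\pi)$. As $\tau\to0$,

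$$\tfrac14G(\tau)\to\int_\tau^\infty t\,c\,(c+\pi)\,dt-1 .$$

Since $c'=-K_1/t$, integration by parts gives $\int_\tau^\infty tc^2dt\to-\frac12+\int_\tau^\infty tK_1c\,dt$. The remaining integrals are

$$\int_0^\infty tc\,dt=\frac\pi4,\qquad \int_\tau^\infty tK_1^2\,dt\to-\ln\frac\tau2-\gamma-\frac12,\qquad \int_0^\infty tK_1(K_1-c)\,dt=\frac{\pi^2}8-\frac12 .$$

Restoring $\Delta$, we obtain

$$G(\tau)\to-4\ln(\kappa_0\Delta\tau),\qquad \kappa_0=\tfrac12\exp\left(\gamma+\tfrac32-\tfrac{\pi^2}8\right)\approx1.162 .\tag{5}$$

## III. Coulomb oscillations in a single point contact.

Let $L=0$. To first order in $\sqrt r$, the gate-dependent part of the ground-state energy is $-\varepsilon\cos2\pi N$, with

$$\varepsilon=\frac{2\sqrt r}{\pi}\big\langle[e^{iQ}][\cos\Phi(0)]\big\rangle .\tag{6}$$

For a given path $\chi(\tau)$, the fields $\varphi_+$ and $\varphi_-$ are independent and identically distributed. Hence

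$$\langle\cos\Phi(0)\rangle_\chi=\big|\langle e^{i\varphi_+(0^+)/2}\rangle_\chi\big|^2\ge0 .\tag{7}$$

The operator $e^{iQ}$ only changes the positive weight of the path. No cancellation between paths is possible, so $\varepsilon>0$.

To bound $\varepsilon$ from above, note that $e^{iQ}$ acts in (2) as a positive constant times $e^f$, with the real linear function $f=(2\pi/E_C)\int\varrho\dot\chi\,d\tau$. By (b), the average in (6) is at most the product of the two separate averages.

By (a), $\langle[e^{iQ}]\rangle$ can only increase when the pairing is switched off. It then equals $(e^\gamma E_C/4\pi)^{1/2}$.

Also by (a), $\langle[\cos\Phi]\rangle$ can only increase when we impose $\chi\equiv0$. This leaves two independent uniform sine-Gordon fields at the free-fermion point. For such a field, with the two-point function of $[e^{i\varphi/2}]$ normalized to $|x|^{-1/2}$ at short distance, it is known [14] that

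$$\langle[e^{i\varphi/2}]\rangle=2^{-1/3}e^{-1/4}\mathcal A^3\Delta^{1/4}\approx1.3037\,\Delta^{1/4},$$

where $\mathcal A$ is Glaisher's constant. Thus $\langle[\cos\Phi]\rangle\le1.700\,\Delta^{1/2}$, and

$$0<\varepsilon\le0.408\sqrt{rE_C\Delta}\qquad\text{for all }E_C/\Delta .\tag{8}$$

For $E_C\gg\Delta$ this bound is nearly attained. The charge is then pinned on the time scale $1/E_C$, on which pairing is negligible. As in Refs. [1,7], $[e^{iQ}]$ may be replaced by its normal-state average. The other terms of its operator expansion have higher dimension and carry inverse powers of $E_C$. What remains is $\langle[\cos\Phi]\rangle$ in the model (2) without its last term.

That model is obtained by stiffening four independent free half-lines with the constraint that $\Phi$ be continuous. Under this constraint $\Phi(0)$ equals

$$g=\tfrac14\left[\varphi_+(0^+)+\varphi_+(0^-)-\varphi_-(0^+)-\varphi_-(0^-)\right].$$

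The constraint involves only the fields odd in $x$. It therefore changes neither the massless propagator of $g$ nor the normalization of $[\cos g]$. On the independent half-lines the correlator of $g$ is $G/4$. Statements (a) and (c), together with (5), give $\langle[\cos\Phi]\rangle\ge(\kappa_0\Delta)^{1/2}$. Hence

$$0.258\le\lim_{E_C/\Delta\to\infty}\frac{\varepsilon}{\sqrt{rE_C\Delta}}\le0.408 .\tag{9}$$

The scaling is the one estimated in Ref. [7] for a normal lead. With a superconducting lead, its coefficient is thus $0.33$ to within $25\%$.

## IV. Double-junction system.

Now take two point contacts, each with its own fields $\varphi_{j\pm}$ and with one common charging term. The fields jump by $\chi$ in the first contact and by $\alpha-\chi$ in the second. At $r_1=r_2=0$, the total winding number $m$ of $\Theta_1$ and $\Theta_2$ is conserved and enters only through $\alpha+2\pi m$.

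We therefore let $\alpha$ be any real number and define $E(\alpha)$ as the ground-state energy at $m=0$, measured from its value at $\alpha=0$. This function is even and independent of $N$. The physical ground-state energy is $\min_mE(\alpha+2\pi m)$.

Let $\Sigma(\tau)$ be the sum of the jumps of $\Theta_1$ and $\Theta_2$. We impose $\Sigma=\alpha$ by adding $\frac\lambda2\int(\Sigma-\alpha)^2d\tau$ to the action. At large inverse temperature $\beta$,

$$e^{-\beta E(\alpha)}=\lim_{\lambda\to\infty}e^{-\lambda\beta\alpha^2/2}\Big\langle\exp\Big(\lambda\alpha\int\Sigma\,d\tau\Big)\Big\rangle_{\alpha=0}.\tag{10}$$

Lowering $E_C$ stiffens the system. By (a), **$E(\alpha)$ is a non-increasing function of $E_C$ at every $\alpha$.**

At $E_C=0$ the phase $\chi$ is static. A contact then has the energy $\Delta(1-\cos\frac\chi2)$ for $|\chi|\le\pi$ [3,4]. The choice $\chi=\alpha/2$ gives

$$E(\alpha)\le2\Delta\left(1-\cos\frac\alpha4\right),\qquad|\alpha|\le2\pi .\tag{11}$$

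For a lower bound, make $\alpha$ a time-independent integration variable and couple it to a source $J$. Then

$$\lim_{\beta\to\infty}\frac1\beta\ln\Big\langle\exp\Big(J\int\Sigma\,d\tau\Big)\Big\rangle=\max_\alpha\,[J\alpha-E(\alpha)]+\min_\alpha E(\alpha).\tag{12}$$

This system is obtained from eight independent free half-lines by three stiffenings: the continuity of the $\Phi_j$, the constraint $\dot\Sigma=0$, and the charging term. By (a), removing all three can only increase (12).

Since

$$\Sigma=\tfrac12\sum_{j,\pm}\left[\varphi_{j\pm}(0^+)-\varphi_{j\pm}(0^-)\right],$$

each half-line then feels a force of magnitude $p=J/2$, so that $k=\pi J/\Delta$. Integrating (4) over $p$, we find that each half-line contributes $(\Delta/2\pi)\int_0^kk'{\bf K}(k')\,dk'$ to (12). Therefore

$$E(\alpha)\ge\frac\Delta\pi\max_{0\le k\le1}\left[k|\alpha|-4\int_0^kk'\,{\bf K}(k')\,dk'\right]\qquad\text{for all }E_C/\Delta .\tag{13}$$

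The argument gives this bound for $E-\min E$. The right side is positive for $\alpha\ne0$, so the minimum is at $\alpha=0$ and equals zero.

We use (13) in three ways. Small $k$ bounds the curvature at $\alpha=0$. At $k=\frac12$ the integral equals $0.2032$, and at $k=1$ it equals $1$. Together with (11), this gives for every $E_C/\Delta$

$$\frac{\Delta}{2\pi^2}\le E''(0)\le\frac\Delta8,\qquad 0.24\,\Delta\le E(\pi)\le(2-\sqrt2)\,\Delta,\tag{14}$$

and $E(\alpha)>1.7\Delta$ for $|\alpha|\ge3\pi$.

These bounds determine the low-energy spectrum at $\alpha=\pi$. The two lowest sectors are $\Sigma=\pm\pi$. They are degenerate, and all other values of $m$ lie more than $1.1\Delta$ higher. The ground state within each sector is unique, because the Euclidean weight is positive.

Switching off the pairing in (10) shows, by (a), that no twist of $\Theta_j$ or $\Phi_j$ gives a negative energy. A state with a distant quasiparticle therefore has energy at least $\Delta$, which exceeds $E(\pi)$. So the two ground states $|\pm\pi\rangle$ form an isolated doublet below the continuum, whatever the value of $E_C$.

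We can now apply degenerate perturbation theory to the backscattering. Let $Q_j/\pi$ count the electrons entering the grain through contact $j$. After the gate charge is shifted out of the charging energy, (1) contains $\cos(Q_j+\pi N)$. Both $e^{iQ_1}$ and $e^{-iQ_2}$ raise $m$ by one, and the mirror symmetry of the ballistic device makes their matrix elements equal. Near $\alpha=\pi$,

$$H=\begin{pmatrix}E(\alpha)&-t(N)\\-t^*(N)&E(\alpha-2\pi)\end{pmatrix},\qquad t(N)=w\left(\sqrt{r_1}\,e^{i\pi N}+\sqrt{r_2}\,e^{-i\pi N}\right),\tag{15}$$

where

$$w=\frac1\pi\big\langle\pi\big|[e^{iQ_1}][\cos\Phi_1(0)]\big|-\pi\big\rangle .\tag{16}$$

The argument of Eq. (7) applies unchanged and gives $w>0$. Thus the Hamiltonian found in Ref. [3] for $E_C\ll\Delta$ keeps its form at all $E_C$.

For $E_C\ll\Delta$, Ref. [3] gives $w\sim\Delta\exp(-1.45\sqrt{\Delta/E_C})$. For $E_C\gg\Delta$, introduce $Q_\pm=(Q_1\pm Q_2)/\sqrt2$. Only $Q_+$ is pinned by the charging energy [2], and by (3) it contributes the factor $(e^\gamma E_C/2\pi)^{1/4}$ to (16). The remaining operator $[e^{iQ_-/\sqrt2}][\cos\Phi_1]$ has dimension $\frac14+\frac12$, and $\Delta$ is the only scale left. Hence

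$$w\propto E_C^{1/4}\Delta^{3/4},\qquad E_C\gg\Delta,\tag{17}$$

with a numerical coefficient that we have not computed.

Equation (15) is the leading term as $r_j\to0$. For $E_C\ll\Delta$ it requires $r_j\ll(E_C/\Delta)^{1/2}$ [3,4]. For $E_C\gg\Delta$, comparing $|t|$ with $\Delta$ gives the condition $r_j\ll(\Delta/E_C)^{1/2}$. At $E_C\sim\Delta$ it covers the whole nearly ballistic range $r_j\ll1$.

## V. Tunneling amplitude for long contacts.

When $L$ greatly exceeds the coherence length $\xi=1/\Delta$, the parameters of (15) can be found at any $E_C$. Let $E_T=1/2L$.

A fluctuation of frequency $\omega$ at the constriction feels the superconductors only through a factor $e^{-2|\omega|L}$. They therefore matter only at $\omega\lesssim E_T\ll\Delta$, even if $E_C>\Delta$. At such frequencies they fix $\Theta_j$ and $\Phi_j$ at $x=\pm L$ and leave the dual charge fields free there [15]. This locates the interfaces to within $\xi$, so $E_T$ carries a relative error of order $\xi/L$.

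The action at $r=0$ is now Gaussian. The phase $\alpha$ drops linearly over the total length $4L$, which gives the sawtooth result

$$E(\alpha)=\frac{E_T\,\alpha^2}{8\pi},\tag{18}$$

independent of $E_C$. Integrating out the fields at $x\ne0$ leaves independent variables with the kernels

$$Y_\Phi=|\omega|\coth|\omega|L,\qquad Y_-=|\omega|\tanh|\omega|L,\qquad Y_+=Y_-+\frac{E_C}{2\pi}.$$

The matrix element (16) is a product of three factors.

The spin correlator is $\ln\coth(\pi\tau/4L)$. By (3), $\langle[\cos\Phi_1]\rangle=(\pi/4L)^{1/2}$.

The mode $Q_-$ changes the sector. At $\alpha=0$,

$$\big\langle[e^{iQ_-/\sqrt2}](\tau)[e^{-iQ_-/\sqrt2}](0)\big\rangle=\left(\frac{2L}\pi\sinh\frac{\pi\tau}{2L}\right)^{-1/2}\to\left(\frac\pi L\right)^{1/2}e^{-\pi\tau/4L}.$$

The decay rate is $E(2\pi)$, as it must be. The matrix element between the ground states of adjacent sectors is therefore $(\pi/L)^{1/4}$. It does not depend on $\alpha$, which enters only the zero mode of $Q_-$.

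For $Q_+$ we use (3) with $\omega_0=\pi e^{-\gamma}/L$. This gives the factor $(\pi F/L)^{1/4}$, where

$$F(y)=\exp\left\{-\int_0^\infty dx\left(\frac1{x\tanh x+y}-\frac1{x+\pi e^{-\gamma}}\right)\right\}\tag{19}$$

is evaluated at $y=E_CL/2\pi$.

Multiplying the three factors, and treating (6) in the same way, we obtain

$$w=E_T\,F^{1/4}\!\left(\frac{E_C}{4\pi E_T}\right),\qquad \varepsilon=2\sqrt r\,E_T\,F^{1/2}\!\left(\frac{E_C}{8\pi E_T}\right).\tag{20}$$

The function $F$ increases monotonically, with

$$F\simeq e^{-\pi/2\sqrt y}\quad(y\ll1),\qquad F\simeq e^\gamma y/\pi\quad(y\gg1).$$

Both limits can be checked independently. For small $y$, the amplitude $\sqrt r\,w$ is the Andreev-level energy $\sqrt r\,E_T$ of a long contact at phase $\pi$, multiplied by $e^{-\pi/8\sqrt y}$. This exponential is the overlap of two oscillator ground states with mass $1/E_C$ and spring constant $1/2\pi L$, displaced by $\pi$. For large $y$ we recover the power laws (9) and (17), with $E_T$ in place of $\Delta$.

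## VI. Josephson current and its fluctuations.

At $r_1=r_2=0$, the average of the equilibrium current over $0<\alpha<\pi$ is $2eE(\pi)/\pi$. By (14), the critical current of the point-contact device obeys

$$I_c\ge0.15\,e\Delta/\hbar\qquad\text{for all }E_C/\Delta .\tag{21}$$

For comparison, $I_c=0.71\,e\Delta/\hbar$ at $E_C\to0$. Charging also raises the Josephson inductance at $\alpha=0$ by at most the factor $\pi^2/4$.

Near $\alpha=\pi$, define $I_0=2eE'(\pi)$ and $\eta=I_0(\alpha-\pi)/2e$. The splitting of the doublet (15) is

$$\Omega=2\sqrt{\eta^2+|t|^2},\qquad |t|^2=w^2\left(r_1+r_2+2\sqrt{r_1r_2}\cos2\pi N\right).\tag{22}$$

Within the doublet the current operator is $I_0\sigma_z$. In the energy eigenbasis, its diagonal elements are $\pm2\eta I_0/\Omega$, and its off-diagonal elements have modulus $2|tI_0|/\Omega$.

Let the temperature $T$ be small compared with the distance to the higher levels. As in Ref. [3], the symmetrized noise has a line of weight $S_0$ at zero frequency and lines of weight $S_\Omega$ at $\pm\Omega$. We find

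$$I=-I_0\frac{2\eta}\Omega\tanh\frac\Omega{2T},\qquad S_0=\frac{4I_0^2\eta^2}{\Omega^2\cosh^2(\Omega/2T)},\qquad S_\Omega=\frac{2I_0^2|t|^2}{\Omega^2}.\tag{23}$$

All three quantities are periodic in the gate charge with period $2e$. For long contacts $I_0=eE_T/2$ and $w$ is given by (20), so (22) and (23) are explicit at every charging energy.

## VII. Conclusions.

We have extended the theory of the nearly ballistic S-S-S device beyond the limit $E_C\ll\Delta$. For point contacts, the Josephson energy decreases monotonically with $E_C$ and stays within the bounds (11) and (13). The supercurrent of the ballistic device is therefore never blockaded, and the gate-controlled two-level system exists at every $E_C/\Delta$.

It was argued in Ref. [3] that the capacitance of the contact limits the effective charging energy to about $\Delta$. The saturation of $E(\alpha)$ agrees with this. The Coulomb oscillations, however, keep growing with the geometric $E_C$: as $E_C^{1/2}$ for one contact, with the coefficient bracketed in (9), and as $E_C^{1/4}$ for two. For long contacts, Eq. (20) gives the complete crossover from exponentially small amplitudes to these power laws.

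For two point contacts we have not computed $w$ or $I_0$ at $E_C\gtrsim\Delta$, and our bounds constrain the average current rather than $I_0$ itself. We have also not treated the regime in which strong charging makes the backscattering nonperturbative.
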